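\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\pred}{\mathsf{D}}
\DeclareMathOperator{\supp}{\mathsf{S}}
\DeclareMathOperator{\cone}{cone}

\begin{document}

\title[Rational smoothness and twisted spirals]{Rationally smooth elements of arbitrary Coxeter groups and twisted spirals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that in every Coxeter group of finite rank, rational smoothness is decided by a bounded number of coefficients at the two ends of the Poincar\'e polynomial. The bound is polynomial in the rank and linear in the largest finite entry of the Coxeter matrix. This answers a question of Richmond and Slofstra, who treated groups avoiding certain triangle groups. The proof rests on a factorization theorem: a twisted spiral of affine type $A$ splits off from every long element that is sufficiently close to being rationally smooth. It follows that a Coxeter group of finite rank has infinitely many rationally smooth elements exactly when it has a standard parabolic subgroup of affine type $A$.
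\end{abstract}

\maketitle

\section{Introduction}

Let $(W,S)$ be a Coxeter system of finite rank $n=|S|$, with Coxeter matrix $(m_{st})$, identity $e$, length function $\ell$ and Bruhat order $\leq$. We write $m$ for the largest finite entry of the Coxeter matrix. The \emph{Poincar\'e polynomial} of $w\in W$ is
$$P_w(q)=\sum_{x\leq w}q^{\ell(x)},$$
and $w$ is called \emph{palindromic}, or \emph{rationally smooth}, if $P_w(q)=q^{\ell(w)}P_w(q^{-1})$.

The second name comes from a theorem of Carrell and Peterson \cite{Ca94}: in the Weyl group of a Kac--Moody group, the palindromic elements index the rationally smooth Schubert varieties. These elements are described by pattern avoidance in finite Weyl groups \cite{LS90,BP05}. In affine type $A$, Billey and Crites \cite{BC12} showed that all but finitely many of them are \emph{twisted spirals}, which are lifts of the spiral varieties of Mitchell \cite{Mi86}. Billey and Mitchell \cite{BM10} classified the palindromic Schubert varieties in all affine Grassmannians. Much less is known for a general Coxeter group, and Richmond and Slofstra \cite{RS14} proposed to measure how much of $P_w$ must be inspected to recognize a palindromic element.

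\begin{defn}
Write $P_w(q)=\sum p_iq^i$. Let $h(w)$ be the least $i$ with $p_i\neq p_{\ell(w)-i}$, and put $h(w)=\infty$ if $w$ is palindromic. The element $w$ is \emph{$k$-palindromic} if $h(w)\geq k$.
\end{defn}

Suppose that no standard parabolic subgroup of $W$ is a triangle group $(2,b,c)$ with $b,c\geq3$ and $b<\infty$. The main theorem of \cite{RS14} then says that $4$-palindromic elements are palindromic. This hypothesis excludes every group with an irreducible finite parabolic subgroup of rank three. Richmond and Slofstra asked whether each Coxeter group has some number $k$ that can play the role of $4$. Our main theorem gives an affirmative answer.

\begin{theorem}\label{T:main}
There is an absolute constant $C$ with the following property. If $W$ is any Coxeter group of rank $n$ and
$$k\geq C\,(n^{10}+n^5m),$$
then every $k$-palindromic element of $W$ is palindromic.

In particular, for Weyl groups of Kac--Moody groups, $k$ can be taken to be a polynomial in the rank alone.
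\end{theorem}

Neither parameter can be dropped. The triangle group $(2,3,m)$ has $(m-2)$-palindromic elements that are not palindromic \cite[Proposition 4.1]{RS14}, so linear growth in $m$ is optimal in each fixed rank $n\geq3$. For finite simply-laced groups, Gaetz and Gao \cite{GG24} proved a conjecture of Billey and Postnikov \cite{BP05} by showing that $h(w)\leq n-2$ whenever $h(w)$ is finite, and this value is attained in types $A$ and $D$. In type $B_n$ the value $2n-4$ occurs \cite{BLZZ}. We have not optimized the exponents of $n$, and Theorem \ref{T:main} does not recover the smaller constants of \cite{RS14,GG24} for the groups treated there. By Lemma \ref{L:h} below, the theorem also says that the Kazhdan--Lusztig polynomial of the pair $(e,w)$ equals $1$ as soon as it is congruent to $1$ modulo $q^k$.

The argument of \cite{RS14} removes one generator at a time by a Billey--Postnikov decomposition. Such decompositions need not exist in general, even for palindromic elements of $\tilde C_2$ \cite{GG25}. We instead prove a factorization theorem that applies only to long elements, but holds in every Coxeter group. It says that if $\ell(w)$ and $h(w)$ are both large, then $w$ contains a twisted spiral which can be shortened without changing $h(w)$. As a second application, we determine all Coxeter groups with finitely many palindromic elements (Corollary \ref{C:finite}).

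\subsection{Organization}
In Section \ref{S:background} we collect what we need about Kazhdan--Lusztig polynomials, inversion sets and twisted spirals. The factorization theorem is stated in Section \ref{S:factor}, where Theorem \ref{T:main} and the other applications are deduced from it. Section \ref{S:affine} treats affine Weyl groups. Section \ref{S:cones} shows that a long $2$-palindromic element of any Coxeter group has a long affine piece. These results are combined in Section \ref{S:proof} to prove the factorization theorem.

\section{Background and terminology}\label{S:background}

Our general reference is \cite{BB05}. A product in $W$ is \emph{reduced} if its length is the sum of the lengths of its factors. For $J\subseteq S$, let $W_J$ be the subgroup generated by $J$. We say that $J$ has \emph{finite type} if $W_J$ is finite, and that $J$ is \emph{affine} if $W_J$ is an irreducible affine Weyl group. Let $\ell_0$ be the greatest length of an element of a finite $W_J$. A finite irreducible Coxeter group of rank $r\neq2$ has at most $4r^2$ reflections, so
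\begin{equation}\label{E:l0}
\ell_0\leq 4n^2+nm.
\end{equation}

Let $\supp(w)$ be the set of simple reflections below $w$, and let $\pred(w)$ be the set of elements covered by $w$ in Bruhat order. Given a reduced word for $w$, the elements of $\pred(w)$ correspond bijectively to the letters whose deletion leaves a reduced word. The element $w$ is $2$-palindromic if and only if $|\pred(w)|=|\supp(w)|$.

We write $W^J$ for the set of elements with no right descent in $J$, and ${}^JW$ for those with no left descent in $J$. If $w=uv$ with $u\in W_J$ and $v\in{}^JW$, then $u$ is a \emph{left component} of $w$. \emph{Right components} are defined symmetrically.

\begin{defn}
A \emph{constituent} of $w$ is an element obtained from $w$ by passing to a left or right component finitely many times.
\end{defn}

By induction on the number of steps, each constituent $y$ of $w$ occurs in a reduced product
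\begin{equation}\label{E:constituent}
w=p\,y\,p',\qquad p\in W^{\supp(y)},\quad p'\in{}^{\supp(y)}W.
\end{equation}

\subsection{Kazhdan--Lusztig polynomials}
For $x\leq w$, let $T_{x,w}(q)$ be the Kazhdan--Lusztig polynomial \cite{KL79}. It has constant term $1$, and degree at most $(\ell(w)-\ell(x)-1)/2$ when $x<w$. Let $\deg_w(x)$ be the number of reflections $t$ with $xt\leq w$, which is also the number with $tx\leq w$. The following results hold for all Coxeter groups.

\begin{prop}\label{P:KL}
Let $x\leq y\leq w$.
\begin{enumerate}
\item \textup{(\cite{KL79})} The polynomial $\sum_{z\leq w}q^{\ell(z)}T_{z,w}(q)$ is palindromic of degree $\ell(w)$.
\item \textup{(\cite{EW14,Pl17})} Both $T_{y,w}$ and $T_{x,w}-T_{y,w}$ have nonnegative coefficients.
\item \textup{(\cite{Ca94})} If $T_{z,w}=1$ for all $z\in[x,w]$, then $\deg_w(x)=\ell(w)$.
\end{enumerate}
\end{prop}

Part (1) of the next lemma is due to Bj\"orner and Ekedahl \cite{BE09} for crystallographic groups. The first inequality in part (3) is used in \cite{GG24} for finite Weyl groups, where it is derived from \cite{BB03}.

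\begin{lemma}\label{L:h}
Let $w\in W$.
\begin{enumerate}
\item The order of vanishing of $T_{e,w}-1$ at $q=0$ is $h(w)$. The coefficient of $q$ in $T_{e,w}$ is $|\pred(w)|-|\supp(w)|$.
\item If $x\leq w$ and $\deg_w(x)\neq\ell(w)$, then $h(w)<\ell(w)-\ell(x)$.
\item If $y$ is a constituent of $w$, then
$$h(y)\geq h(w)\quad\text{and}\quad 0\leq|\pred(y)|-|\supp(y)|\leq|\pred(w)|-|\supp(w)|.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Put $E=\sum_{x\leq w}q^{\ell(x)}(T_{x,w}-1)$, so that $P_w+E$ is palindromic of degree $\ell(w)$. If $T_{e,w}=1$, then $E=0$ by Proposition \ref{P:KL}(2). Otherwise let $h$ be the least positive exponent in $T_{e,w}$. Any positive exponent $i$ in any $T_{x,w}$ satisfies $h\leq i\leq(\ell(w)-\ell(x)-1)/2$, and hence
$$h\leq \ell(x)+i\leq\ell(w)-h-1.$$
Equality on the left forces $x=e$. Thus $p_{\ell(w)-i}-p_i$ is the coefficient of $q^i$ in $T_{e,w}$ for $1\leq i\leq h$, which proves (1).

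In the situation of (2), parts (2) and (3) of Proposition \ref{P:KL} give $T_{x,w}\neq1$, and so $h(w)\leq\deg T_{x,w}$.

For (3), it suffices by symmetry to treat a right component, say $w=vy$ with $v\in W^J$ and $y\in W_J$. Multiplication by $v$ identifies $[e,y]$ with $[v,w]$. It preserves $R$-polynomials by their defining recursion, so $T_{e,y}=T_{v,w}$. Now apply (1) and Proposition \ref{P:KL}(2).
\end{proof}

\subsection{Inversion cones}
Let $V$ be the geometric representation, with basis $\Pi=\{\alpha_s\}_{s\in S}$, invariant form $B(\alpha_s,\alpha_t)=-\cos(\pi/m_{st})$, and roots $\Phi=\Phi^+\sqcup\Phi^-$. Let $V_J$ be the span of $\Pi_J=\{\alpha_s\}_{s\in J}$, and let $\Phi_J=\Phi\cap V_J$, which is the root system of $W_J$. The \emph{inversion set}
$$N(w)=\Phi^+\cap w\Phi^-=-wN(w^{-1})$$
has $\ell(w)$ elements and spans $V_{\supp(w)}$. A product $uv$ is reduced if and only if $N(u^{-1})\cap N(v)=\emptyset$, and then $N(uv)=N(u)\sqcup uN(v)$.

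Let $\cone(w)$ be the convex cone generated by $N(w)$. The next lemma is a case of Dyer's description of its extreme rays \cite{Dy94,DH16}.

\begin{lemma}\label{L:simplicial}
If $w$ is $2$-palindromic, then $\cone(w)$ is simplicial.
\end{lemma}

\begin{proof}
Fix a reduced word for $w$. A letter $s$ splits it as $w=usv$ and gives the inversion $\beta=u\alpha_s$. If $uv$ is not reduced, choose $\eta\in N(u^{-1})\cap N(v)$. Then $-u\eta$ and $us\eta$ are inversions of $w$ other than $\beta$. Their sum is a multiple of $\beta$, necessarily a positive one, so $\beta$ is not extreme. Hence $\cone(w)$ has at most $|\pred(w)|=|\supp(w)|=\dim\cone(w)$ extreme rays.
\end{proof}

Since $\cone(w)$ and $-w^{-1}\cone(w)$ both lie in the cone generated by $\Pi$, the subspaces $V_J$ and $wV_J$ meet $\cone(w)$ in faces. If $w=uv=v'u'$, where $u$ and $u'$ are the left and right components in $W_J$, then
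\begin{equation}\label{E:faces}
N(w)\cap V_J=N(u),\qquad N(w)\cap wV_J=v'N(u').
\end{equation}
Let $S_i$ and $S'_i$ consist of the first $i$ distinct letters met on reading a fixed reduced word for $w$ from the left and from the right, respectively. The word has a prefix with support $S_i$ and a suffix with support $S'_i$. Therefore the faces
\begin{equation}\label{E:flags}
F_i=\cone(w)\cap V_{S_i},\qquad F'_i=\cone(w)\cap wV_{S'_i}\qquad(0\leq i\leq|\supp(w)|)
\end{equation}
have dimension $i$.

\subsection{Twisted spirals}
Let $A\subseteq S$ have type $\tilde A_{M-1}$ with $M\geq2$. For $M=2$ this means that $A$ is a pair with $m_{st}=\infty$. Label the elements of $A$ cyclically as $s_i$, $i\in\Z/M$, starting anywhere and going in either direction. Let $w_I$ be the longest element of $W_I$, where $I=A\setminus\{s_0\}$.

\begin{defn}[\cite{BC12}]
The \emph{twisted spiral} of index $k\geq0$ for this labelling is
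$$a_k=w_I\,\underbrace{s_0s_{-1}s_{-2}\cdots}_{k(M-1)}.$$
\end{defn}

This product is reduced. By \cite{Mi86} and \cite[Section 2.5]{BC12}, $a_k$ is palindromic, with
\begin{equation}\label{E:spiralpoly}
P_{a_k}(q)=P_{w_I}(q)\binom{k+M-1}{M-1}_q.
\end{equation}

An \emph{affine permutation} is a bijection $y\colon\Z\to\Z$ with $y(i+M)=y(i)+M$. Its \emph{index} is $\frac1M\sum_{i=1}^M(y(i)-i)$. Those of index $0$ form the group $W_A$, with $s_i$ exchanging $i$ and $i+1$. The shift $\tau(i)=i+1$ has index $1$, and we transport length and Bruhat order from $W_A$ to each coset $W_A\tau^k$. The element $\sigma_k=a_k\tau^k=w_I(\tau s_{M-1}\cdots s_1)^k$ is given by
$$\sigma_k(1)=(k+1)M,\qquad \sigma_k(i)=M+1-i\quad(2\leq i\leq M).$$
Let $\delta=\sum_{s\in A}\alpha_s$. The action on $V_A$ is obtained by writing $\alpha_i=\alpha_{s_i}=e_i-e_{i+1}$, where $e_{i+M}=e_i-\delta$ and $ye_i=e_{y(i)}$. This gives
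\begin{equation}\label{E:spiralroots}
a_k\alpha_{k+1}=-\alpha_{M-1}-k\delta,\qquad a_k\alpha_{k+i}=-\alpha_{M-i}\quad(2\leq i\leq M-1).
\end{equation}
In particular, the elements of $I$ are left descents of $a_k$, and those of $I'=A\setminus\{s_k\}$ are right descents. The set $I'$ depends only on $k$ modulo $M$.

\section{The factorization theorem}\label{S:factor}

Theorem \ref{T:main} is a consequence of the following structural result, which is proved in Section \ref{S:proof}.

\begin{theorem}\label{T:factor}
There is an absolute constant $C$ with the following property. Let $W$ be any Coxeter group of rank $n$, and suppose that $w\in W$ satisfies
$$h(w)\geq Cn^8\qquad\text{and}\qquad\ell(w)\geq C\,(n^{10}+n^5m).$$
Then there are a subset $A\subseteq S$ of type $\tilde A_{M-1}$, a reduced product $w=u\,a_k\,v$ in which $a_k\in W_A$ is a twisted spiral of index $k\geq M+3$, and a polynomial $G(q)$, such that for every $j\geq0$ with $j\equiv k\pmod M$:
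\begin{enumerate}
\item the product $w_j=u\,a_j\,v$ is reduced, and
\item $P_{w_j}(q)=G(q)\binom{j+M-1}{M-1}_q$.
\end{enumerate}
\end{theorem}

\subsection*{Proof of Theorem \ref{T:main}}
We first note that $h(w_j)$ is independent of $j$ in Theorem \ref{T:factor}. For a polynomial $f$, put $f^*(q)=q^{\deg f}f(q^{-1})$. Since Gaussian binomial coefficients are palindromic,
$$P_{w_j}-P_{w_j}^*=(G-G^*)\binom{j+M-1}{M-1}_q.$$
The last factor has constant term $1$, so $h(w_j)$ is the order of vanishing of $G-G^*$ at $0$.

Now suppose that some $w$ satisfies $C(n^{10}+n^5m)\leq h(w)<\infty$, and choose such an element of minimal length. Since $\ell(w)\geq h(w)$, Theorem \ref{T:factor} applies. The element $w_{k-M}$ is shorter than $w=w_k$ and has the same value of $h$, a contradiction.\hfill$\Box$

\subsection{Examples}

\begin{example}
Let $S=\{r,s,t\}$ with $m_{rs}=2$, $m_{rt}=b$ and $m_{st}=\infty$, where $3\leq b<\infty$. This is one of the triangle groups excluded in \cite{RS14}. Take $A=\{s,t\}$ and $a_j=tst\cdots$ of length $j+1$, and let $u$ be such that $ut$ is the longest element of $W_{\{r,t\}}$. Each element below $ua_j$ is uniquely a reduced product of one of the $b$ elements of $W_{\{r,t\}}\cap W^{\{t\}}$ and an element below $a_j$. Hence
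$$P_{ua_j}(q)=(1+q+\cdots+q^{b-1})(1+q)\binom{j+1}{1}_q.$$
\end{example}

\begin{example}
In contrast with the factorization theorem of \cite{RS14}, it is not enough in Theorem \ref{T:factor} to assume that $w$ is long and $2$-palindromic. Let $W$ be irreducible affine, not of type $\tilde A$, and use the notation of Section \ref{S:affine}. Let $\lambda\in Q^\vee$ be a large multiple of a fundamental coweight, and let $w$ be the longest element of $W_0t_\lambda W_0$. Elements of lower double cosets have length at most $\ell(w)-2$. So $\pred(w)$ consists of the elements $sw$ and $ws$ with $s\in S\cap W_0$. There are $n-2$ coincidences among these, one for each such $s$ fixing $w(0)$. Thus $|\pred(w)|=n$ and $w$ is $2$-palindromic, although $W$ contains no twisted spirals.
\end{example}

\subsection{Finiteness and description of palindromic elements}
The next result extends the finiteness criterion of \cite[Section 3]{RS14} to all Coxeter groups of finite rank. Its analogue for affine Grassmannians is in \cite{BM10}.

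\begin{cor}\label{C:finite}
The group $W$ has finitely many palindromic elements if and only if no subset of $S$ has type $\tilde A_r$ with $r\geq1$. In that case, all palindromic elements have length less than $C(n^{10}+n^5m)$.
\end{cor}

\begin{proof}
A subset of type $\tilde A_r$ supports infinitely many twisted spirals. If there is no such subset, Theorem \ref{T:factor} gives the length bound.
\end{proof}

For instance, the set of palindromic elements is finite whenever the Coxeter diagram is a tree with finite labels. This covers the irreducible affine groups outside type $\tilde A$, the triangle group $(2,3,7)$ and the Weyl group of $E_{10}$. In the remaining groups, spirals are the only source of infinite families.

\begin{cor}
Every palindromic element of $W$ is obtained from a palindromic element of length less than $C(n^{10}+n^5m)$ by finitely many substitutions $u\,a_j\,v\mapsto u\,a_{j+M}\,v$ between reduced products. Up to cyclotomic factors, only finitely many polynomials occur as $P_w$ for palindromic $w\in W$.
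\end{cor}

\begin{proof}
Replace $w=w_k$ by the palindromic element $w_{k-M}$ for as long as Theorem \ref{T:factor} applies. Each step multiplies $P_w$ by a ratio of Gaussian binomial coefficients.
\end{proof}

\section{Long elements of affine Weyl groups}\label{S:affine}

In this section $W$ is an irreducible affine Weyl group of rank $n$, and all implied constants are absolute. We prove the following.

\begin{prop}\label{P:affine}
There is an absolute constant $C_0$ such that, if $h(w)\geq C_0n^8$ and $\ell(w)\geq C_0n^8$, then $W$ has type $\tilde A_{n-1}$ and $w$ is a twisted spiral with $A=S$.
\end{prop}

The method is to find an element $x$ not far below $w$ with $\deg_w(x)\neq\ell(w)$. We estimate degrees by approximating the Bruhat interval by a polytope; see \cite{BGH} for another use of such approximations.

Write $W=Q^\vee\rtimes W_0$, where $W_0$ is the Weyl group of an irreducible root system $R$ of rank $n-1$ and $Q^\vee$ is the coroot lattice. Let $w_0$ be the longest element of $W_0$ and let $\nu=|R^+|=O(n^2)$. We work in the extended group $\widehat W=P^\vee\rtimes W_0=W\rtimes\Omega$, where $P^\vee$ is the coweight lattice and $\Omega$ is the subgroup of elements of length zero. Multiplication by $\Omega$ on either side preserves length and Bruhat order, so $h$ and $\deg$ make sense on $\widehat W$.

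Let $t_\mu$ be translation by $\mu$, and put $L(v)=\sum_{\alpha\in R^+}\langle v,\alpha\rangle$. For dominant $\lambda\in P^\vee$, let
$$\cD_\lambda=W_0t_\lambda W_0=\{y\in\widehat W: y(0)\in W_0\lambda\}.$$
We use the following standard facts \cite{IM65,Lu83}. We have $\ell(t_\mu)=\sum_{\alpha\in R^+}|\langle\mu,\alpha\rangle|$, so lengths in $\cD_\lambda$ are within $\nu$ of $L(\lambda)$. The maximum of $\cD_\lambda$ is $t_\lambda^{\max}=w_0t_\lambda$, of length $L(\lambda)+\nu$. For regular $\lambda$, the minimum $t_\lambda^{\min}$ is $t_\lambda w_0$, of length $L(\lambda)-\nu$. Finally, each of the relations $t_\mu^{\min}\leq t_\lambda^{\min}$ and $t_\mu^{\max}\leq t_\lambda^{\max}$ holds exactly when $\lambda-\mu$ is a sum of positive coroots.

\begin{lemma}\label{L:inner}
Let $\zeta$ be the sum of the positive coroots. If $\lambda$ and $\mu$ are dominant and $\lambda-\mu-2\zeta$ is a sum of positive coroots, then every element of $\cD_\mu$ lies below every element of $\cD_\lambda$.
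\end{lemma}

\begin{proof}
The product $t^{\min}_{\mu+2\zeta}=t^{\min}_\zeta\,t^{\max}_\mu\,t^{\min}_\zeta$ is reduced, and $t_\zeta^{\min}\in W$. Hence $t_\mu^{\max}\leq t^{\min}_{\mu+2\zeta}\leq t^{\min}_\lambda$.
\end{proof}

\subsection{Chords of the weight polytope}
Fix a nonzero dominant coweight $\lambda=\sum\lambda_i\omega_i$, where the $\omega_i$ are the fundamental coweights, and put $L=L(\lambda)$. For a vector $v$, let $v^+$ be its dominant conjugate and let $v^{(j)}$ be its coordinates in the basis of simple coroots. The convex hull $\cP$ of $W_0\lambda$ consists of the $v$ with $(v^+)^{(j)}\leq\lambda^{(j)}$ for all $j$.

Roots and coroots have coordinates of absolute value at most $6$ in the respective simple bases. Also, each $\omega_i^{(j)}$ is a positive integer multiple of $1/f$, where $f=[P^\vee:Q^\vee]\leq n$. Consequently
\begin{equation}\label{E:coords}
\sum_i\lambda_i\geq\frac{L}{6\nu}\qquad\text{and}\qquad\lambda^{(j)}\geq\frac{L}{6n\nu}.
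\end{equation}

For $v\in\cP$, let $g_\alpha(v)$ be the length of the interval $\{z\in\R:v+z\alpha^\vee\in\cP\}$, and put $g=\sum_{\alpha\in R^+}g_\alpha$. Each $g_\alpha$ is concave, and $g$ is $W_0$-invariant. The vertices of $\cP$ lie on a sphere, so the chord through $\lambda$ in the direction $\alpha^\vee$ is $[s_\alpha\lambda,\lambda]$. Thus $g(\lambda)=L$, and concavity gives $L\leq g\leq g(0)$ on $\cP$.

Call $\omega_i$ a \emph{spiral coweight} if $R$ has type $A_{n-1}$ and $i\in\{1,n-1\}$.

\begin{lemma}\label{L:chords}
If $\lambda_i=0$ for every spiral coweight $\omega_i$, then $g(0)\geq(1+\kappa)L$, where $\kappa=1/(360n\nu)$.
\end{lemma}

\begin{proof}
We first show that $g(0)>L$. If not, then $g$ is constant, so each of its concave summands $g_\alpha$ is affine. The reflection $s_\alpha$ reverses every chord in the direction $\alpha^\vee$. The endpoints of these chords therefore lie on the two hyperplanes $\langle v,\alpha\rangle=\pm g_\alpha(v)$. Hence at most two facets of $\cP$ are not parallel to $\alpha^\vee$, and $s_\alpha$ preserves all the others.

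By irreducibility, the outer normals of any $W_0$-orbit of facets span the space, so $s_\alpha$ moves a facet in every orbit. It follows that there is a single orbit, on which every reflection acts as a transposition. As $W_0$ is generated by $n-1$ reflections, there are at most $n$ facets. So $\cP$ is a simplex and $W_0$ is the full symmetric group of its vertices. Then $R$ has type $A_{n-1}$ and $\lambda$ has $n$ conjugates, which makes $\lambda$ a multiple of a spiral coweight. This contradicts the hypothesis.

To quantify the inequality, observe that
$$g_\alpha(0)=2\min_j\ \lambda^{(j)}/\gamma^{(j)},\qquad\text{where }\gamma=(\alpha^\vee)^+\text{ and }\gamma^{(j)}\in\{1,\ldots,6\}.$$
Thus $g(0)-L$ is a superadditive function of $\lambda$ with values in $\frac1{60f}\Z$. It is positive at each non-spiral $\omega_i$, and hence at least $1/(60n)$ there. The lemma now follows from \eqref{E:coords}.
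\end{proof}

\begin{lemma}\label{L:nonspiral}
If $\lambda$ is as in Lemma \ref{L:chords} and $w\in\cD_\lambda$, then $\min(h(w),\ell(w))=O(n^8)$.
\end{lemma}

\begin{proof}
Put $c=72n\nu^2$ and $c'=10c/\kappa=O(n^8)$. We may assume that $L\geq c'$. Set $\epsilon=c/L\leq1/4$ and $\theta=c'/L\leq1$. By \eqref{E:coords} we have $\epsilon\lambda^{(j)}\geq12\nu\geq2\zeta^{(j)}$. So Lemma \ref{L:inner} gives
\begin{equation}\label{E:inner}
y(0)\in(1-\epsilon)\cP\cap(\lambda+Q^\vee)\quad\Longrightarrow\quad y\leq w.
\end{equation}
Choose $\mu\in\lambda+Q^\vee$ of the form
$$\mu=(1-2\epsilon)(1-\theta)\lambda+\xi,\qquad|\xi^{(j)}|\leq1\text{ for all }j.$$
The coordinates of $\xi^+$ are at most $6(n-1)\leq6\nu$. Hence $\xi\in\epsilon\cP$ and $(1-2\epsilon)\cP+\xi\subseteq(1-\epsilon)\cP$. In particular $x=t_\mu$ lies below $w$.

As $t$ runs through the affine reflections with linear part $s_\alpha$, the point $tx(0)$ runs once through $\mu+\Z\alpha^\vee$. By \eqref{E:inner}, at least $(1-2\epsilon)g_\alpha((1-\theta)\lambda)-1$ of these reflections satisfy $tx\leq w$. Summing over $\alpha$, and using concavity and Lemma \ref{L:chords}, we obtain
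$$\deg_w(x)\geq(1-2\epsilon)(L+\theta\kappa L)-\nu\geq L-2c+5c-\nu>L+\nu\geq\ell(w).$$
On the other hand, $\ell(x)\geq L(\mu)\geq L-3c-c'$. Lemma \ref{L:h}(2) gives $h(w)<3c+c'+\nu$.
\end{proof}

\subsection{Multiples of a spiral coweight}
Now let $W$ have type $\tilde A_{M-1}$ with $M=n\geq3$. We identify $\widehat W$ with the group of affine permutations modulo $\tau^M$, so that $\Omega$ is generated by $\tau$. The double coset $\cD_\mu$, for weakly decreasing $\mu\in\Z^M$, consists of the $y$ for which $(\lfloor(y(i)-1)/M\rfloor)_{i=1}^M$ is a rearrangement of $\mu$. Since $\sigma_k$ is the maximum of $\cD_{(k,0,\ldots,0)}$, the order on double cosets shows that
\begin{equation}\label{E:spiralinterval}
\{y:y\leq\sigma_k\}=\{y\text{ of index }k:\ y(1),\ldots,y(M)\geq1\}.
\end{equation}

Put $r_y(i,j)=|\{a\geq i:y(a)\leq j\}|$. If $y$ has index $k$, then
\begin{equation}\label{E:index}
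r_y(i,j)-|\{a<i:y(a)>j\}|=j-i+1-k.
\end{equation}
For $y$ and $w$ of the same index, $y\leq w$ if and only if $r_y\leq r_w$ everywhere \cite[Theorem 8.3.7]{BB05}. We write $y_a=y(a)-a$, which depends only on $a$ modulo $M$.

Fix $w\in\cD_{(k,0,\ldots,0)}$, so that $w_a<M$ for all but at most one residue $a$. Define
$$\varphi(i)=\min_{j\geq i}w(j),\qquad H=\{y\text{ of index }k:\ y(i)\geq\varphi(i)\text{ for all }i\}.$$
The set $H$ is a one-sided periodic version of the right hull of \cite{Sj07}. The function $\varphi$ is weakly increasing, satisfies $\varphi(i+M)=\varphi(i)+M$, and takes values in $[1,2M]$ on $[1,M]$. In particular $y_a>-M$ for all $y\in H$. Since $r_w(i,\varphi(i)-1)=0$, every $y\leq w$ belongs to $H$. There is a partial converse.

\begin{lemma}\label{L:hull}
If $y\in H$ and $y_a\geq4M^2$ for all but at most one residue $a$, then $y\leq w$.
\end{lemma}

\begin{proof}
We compare $r_y=r_y(i,j)$ with $r_w=r_w(i,j)$ according to the size of $D=j-i+1$.

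If $D\geq\max_ay_a$, then no $a<i$ has $y(a)>j$. So \eqref{E:index} gives $r_y=D-k\leq r_w$.

If $D\leq4M^2$, then the positions counted by $r_y$ lie in one residue class $a+M\Z$. Choose $a'\geq a$ with $w(a')=\varphi(a)\leq y(a)$. Translation by $a'-a$ sends these positions to positions counted by $r_w$.

Finally, suppose that $4M^2<D<\max_ay_a$. The class of $a$ contributes to $r_y$ its members in $[i,j-y_a]$, an interval containing $D-\min(D,y_a)$ integers. The same holds for $w$. Summing over the $M$ residues gives
$$M(r_w-r_y)\geq\sum_a\min(D,y_a)-\sum_a\min(D,w_a)-2M^2.$$
The second sum is at most $D+M^2$. In the first sum one term equals $D$, and another is at least $4M^2$ because $M\geq3$. At most one term is negative, and it exceeds $-M$. Hence $M(r_w-r_y)\geq M^2-M>0$.
\end{proof}

\begin{lemma}\label{L:typeA}
Either $\min(h(w),\ell(w))=O(M^3)$, or $\tau^iw\tau^j=\sigma_{k'}$ for some $i,j,k'$.
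\end{lemma}

\begin{proof}
Put $b=4M+1$. We may assume that $k\geq Mb$. Let $\mu=(k-(M-1)b,b,\ldots,b)$. For each permutation $\pi$ of $\{1,\ldots,M\}$, define $x^\pi\in\cD_\mu$ by $x^\pi(i)=\pi(i)+M\mu_i$ for $1\leq i\leq M$. Then $x=x^\pi$ lies in $H$ and has $x_a>4M^2$ for all $a$, so $x\leq w$. Moreover,
$$\ell(w)-\ell(x)\leq(M-1)Mb+2\nu=O(M^3).$$
By Lemma \ref{L:h}(2), we may assume that $\deg_w(x^\pi)=\ell(w)$ for every $\pi$.

Right multiplication by a reflection $t$ replaces $x(i),x(j)$ by $x(j)+lM,x(i)-lM$, where $1\leq i<j\leq M$ and $l\in\Z$. This preserves $x_i+x_j$ and all other $x_a$, so at most one of these numbers drops below $4M^2$. By Lemma \ref{L:hull}, $xt\leq w$ if and only if $xt\in H$. Counting the admissible $l$, we find
$$\deg_w(x)=\binom M2+\sum_{\substack{1\leq i,j\leq M\\ i\neq j}}\left\lfloor\frac{x(i)-\varphi(j)}{M}\right\rfloor.$$
If the terms with $i=j$ are added to this sum, the result does not depend on $\pi$. Therefore $\sum_i\lfloor(\pi(i)-\varphi(i))/M\rfloor$ does not depend on $\pi$ either.

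Suppose that $\varphi(i)\not\equiv\varphi(j)\pmod M$ for some $i,j\in[1,M]$. Choose $\pi$ with $\pi(i)\equiv\varphi(i)$ and $\pi(j)\equiv\varphi(j)$. Exchanging $\pi(i)$ and $\pi(j)$ lowers the last sum by one, a contradiction. So all values of $\varphi$ are congruent modulo $M$, and $\varphi$ is constant on some $M$ consecutive integers.

By \eqref{E:spiralinterval}, suitable shifts now give $\tau^iH\tau^j=\{y:y\leq\sigma_{k'}\}$. Since $\sigma_{k'}$ is palindromic, Lemma \ref{L:h}(2) shows that exactly $\ell(\sigma_{k'})$ reflections $t$ satisfy $xt\in H$. Thus $\ell(w)=\deg_w(x)=\ell(\sigma_{k'})$. As $\tau^iw\tau^j\leq\sigma_{k'}$, these two elements are equal.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:affine}]
For $C_0$ large, $w$ is $2$-palindromic with $\supp(w)=S$, and Lemma \ref{L:nonspiral} shows that $W$ has type $\tilde A_{n-1}$. If $n=2$, every element other than $e$ is a twisted spiral, so let $n\geq3$.

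The facets $F_{n-1}$ and $F'_{n-1}$ of the simplicial cone $\cone(w)$ share at least $n-2$ extreme rays. Thus $W_{S_{n-1}}\cap wW_{S'_{n-1}}w^{-1}$ contains $n-2$ reflections with linearly independent roots. Since $\Omega$ is transitive on $S$, we may multiply $w$ on both sides by elements of $\Omega$ to obtain $w'$ such that $W_0\cap w'W_0w'^{-1}$ has the same property. This intersection is the stabilizer of $w'(0)$ in $W_0$, so $w'\in\cD_{k\omega_i}$ for some $k$ and $i$.

By Lemma \ref{L:nonspiral}, $\omega_i$ is a spiral coweight. After a diagram automorphism, Lemma \ref{L:typeA} applies to $w'$. Hence $w$ is the image of some $a_{k'}$ under a diagram automorphism, and this is a twisted spiral for a suitable labelling of $S$.
\end{proof}

\section{Inversion cones of $2$-palindromic elements}\label{S:cones}

We return to an arbitrary Coxeter group. Let $\ell_{\mathrm{aff}}(w)$ be the greatest length of a constituent of $w$ with affine support, or $0$ if there is none. The aim of this section is to bound $\ell(w)$ in terms of $\ell_{\mathrm{aff}}(w)$ when $w$ is $2$-palindromic. We need two known results.

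The first is Kilmoyer's theorem; see \cite[Section 2.3]{AB08}. If $d$ is the shortest element of $W_JwW_{J'}$, then $\Phi_J\cap d\Phi_{J'}=\Phi_K$, where $\Pi_K=\Pi_J\cap d\Pi_{J'}$. Moreover, $w$ is a reduced product $udu'$ with $u\in W_J\cap W^K$ and $u'\in W_{J'}$. The second result is due to Deodhar.

\begin{prop}[{\cite[Proposition 5.5]{De82}; see also \cite{BH99}}]\label{P:deodhar}
Suppose that $d\Pi_{K'}=\Pi_K$. Then there are a reduced product $d=v_1\cdots v_r$, subsets $K=K_0,K_1,\ldots,K_r=K'$ of $S$, and sets $J_i=K_{i-1}\sqcup\{s_i\}\supset K_i$ with the following properties. The connected component $L_i$ of $J_i$ containing $s_i$ has finite type, $v_i\in W_{L_i}$, and
$$v_i\Pi_{K_i}=\Pi_{K_{i-1}},\qquad N(v_i)=\Phi^+_{J_i}\setminus\Phi_{K_{i-1}},\qquad N(v_i^{-1})=\Phi^+_{J_i}\setminus\Phi_{K_i}.$$
\end{prop}

The main step is to count the inversions that avoid two facets of $\cone(w)$.

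\begin{lemma}\label{L:twofacets}
Let $w$ be $2$-palindromic, and let $J,J'\subset\supp(w)$ each omit one element. Suppose that $V_J$ and $wV_{J'}$ meet $\cone(w)$ in facets. Then the set $Z=N(w)\setminus(V_J\cup wV_{J'})$ satisfies
$$|Z|\leq\max(n^2\ell_0,\ \ell_{\mathrm{aff}}(w)).$$
\end{lemma}

\begin{proof}
The set $Z$ is empty unless the two omitted generators lie in the same connected component of $\supp(w)$. In that case $Z$ consists of inversions of the factor of $w$ in that component, and this factor is a constituent satisfying the same hypotheses. So we may assume that $\supp(w)=S$ is connected. The bound is clear if $S$ is affine or of finite type. Assume therefore that $B$ is not positive semidefinite; in particular $n\geq3$.

\smallskip
\emph{Step 1: the extreme rays.}
Write $w=udu'$ as in Kilmoyer's theorem, and let $\Pi_{K'}=d^{-1}\Pi_K$. Then
$$u^{-1}N(w)=-N(u^{-1})\ \sqcup\ N(d)\ \sqcup\ dN(u').$$
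The first part lies in $V_J$, the last lies in $dV_{J'}$, and $N(d)$ meets neither subspace. Hence $|Z|=\ell(d)$. Factor $d=v_1\cdots v_r$ as in Proposition \ref{P:deodhar}. Since $\ell(v_i)\leq\ell_0$, it suffices to derive a contradiction from the assumption $r\geq n^2$.

We have $K\neq J$, since otherwise $S=J_1=L_1$ would have finite type. Thus $V_J$ and $dV_{J'}$ cut out distinct facets of the simplicial cone $u^{-1}\cone(w)$, and $|K|=n-2$. The extreme rays of this cone are spanned by $n-2$ roots in $\Phi_K$, one root $\rho\in V_J\setminus V_K$, and one root $\rho'\in dV_{J'}\setminus V_K$. The roots in $\Phi_K$ are positive because $u\in W^K$. The displayed decomposition shows that $\rho\in-N(u^{-1})$ and $\rho'\in dN(u')$. Every $\beta\in N(d)$ can therefore be written as
\begin{equation}\label{E:rays}
\beta=a\rho+b\rho'+\sum_{s\in K}c_s\alpha_s,\qquad a,b>0,\quad c_s\geq0.
\end{equation}

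\smallskip
\emph{Step 2: periodicity.}
Put $J_0=J$ and $J_{r+1}=J'$. Since $v_1\cdots v_r$ is reduced and minimal in its double coset, $J_i\neq J_{i+1}$ for $0\leq i\leq r$. So $J_i$ and $J_{i+1}$ are the two subsets of size $n-1$ containing $K_i$. For $1\leq i\leq r$, the pair $(J_{i-1},J_i)$ determines $K_{i-1}$, then $v_i$ and $K_i$, and hence the pair $(J_i,J_{i+1})$. In the same way the latter pair determines the former. There are fewer than $n^2$ possible pairs, so for some $1\leq p\leq r$ we have
\begin{equation}\label{E:period}
(J_0,J_1)=(J_p,J_{p+1}),\qquad(J_r,J_{r+1})=(J_{r-p},J_{r-p+1}).
\end{equation}

Let $d_i=v_1\cdots v_i$, so that $d_i\Pi_{K_i}=\Pi_K$. Define sets $\Psi_0,\ldots,\Psi_{r+1}$ by
\begin{equation}\label{E:psi}
\Psi_i=-d_i(\Phi^+_{J_i}\setminus\Phi_{K_i}),\qquad\Psi_{i+1}=d_i(\Phi^+_{J_{i+1}}\setminus\Phi_{K_i})\qquad(0\leq i\leq r).
\end{equation}
For $1\leq i\leq r$, both descriptions of $\Psi_i$ give $d_{i-1}N(v_i)$. Thus $N(d)=\Psi_1\cup\cdots\cup\Psi_r$, while $\rho\in\Psi_0$ and $\rho'\in\Psi_{r+1}$. By \eqref{E:period}, the elements $g=d_p$ and $g'=d_{r-p}d^{-1}$ permute $\Pi_K$, and
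\begin{equation}\label{E:return}
g\rho\in\Psi_p\subseteq N(d),\qquad g'\rho'\in\Psi_{r-p+1}\subseteq N(d).
\end{equation}

\smallskip
\emph{Step 3: a Lorentzian plane.}
Suppose that $K$ has a connected component of infinite type. It is not adjacent to $s_1$, because $L_1$ has finite type. It is then also a component of $K_1$, and so is not adjacent to $s_2$. This is impossible, as $S=K\cup\{s_1,s_2\}$ is connected. Hence $K$ has finite type. So do all the $K_i$ and $J_1,\ldots,J_r$, and by \eqref{E:period} so do $J_0$ and $J_{r+1}$.

We now have $V=V_K\oplus V_K^\perp$. Write $\bar v$ for the projection of $v$ to the plane $V_K^\perp$. The form $B$ is positive definite on $V_{J_1}$ but not positive semidefinite on $V$, so this plane has signature $(1,1)$. Its vectors of positive square form two opposite open cones, and vectors in opposite cones have negative product.

We claim that all the $\Psi_i$ project into one of these cones. Recall that in a finite Coxeter system, a dominant vector is a nonnegative combination of simple roots. So for $t\notin K_i$, the orthogonal projection of $\alpha_t$ to $V_{K_i}$ is a nonpositive combination of $\Pi_{K_i}$. Let $J_i=K_i\cup\{t\}$ and $J_{i+1}=K_i\cup\{t'\}$, and let $\xi,\xi'$ be the projections of $\alpha_t,\alpha_{t'}$ to $V_{K_i}^\perp$. Both have positive square. Since $\xi$ is a nonnegative combination of $\Pi_{J_i}$, we have $B(\xi,\xi')=B(\xi,\alpha_{t'})\leq0$. By \eqref{E:psi}, the sets $\Psi_i$ and $\Psi_{i+1}$ project to positive multiples of $-d_i\xi$ and $d_i\xi'$, and these vectors have nonnegative product. The claim follows.

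Put $\|v\|=B(\bar v,\bar v)^{1/2}$ for $v\in\bigcup_i\Psi_i$. The vectors $\bar\rho$ and $\bar\rho'$ are linearly independent and lie in the same cone. The reverse triangle inequality, applied to \eqref{E:rays}, gives
\begin{equation}\label{E:reverse}
\|\beta\|>a\|\rho\|+b\|\rho'\|.
\end{equation}

\smallskip
\emph{Step 4: a maximum principle.}
Let $\chi$ be the linear form that vanishes on $V_K^\perp$ and takes the value $-1$ on each element of $\Pi_K$. Choose $\beta\in N(d)$ for which $c=\chi(\beta)/\|\beta\|$ is as large as possible.

We check that $c>0$. If $s_1$ is adjacent to $K$, then $\alpha_{s_1}\in\Psi_1$ has $\chi(\alpha_{s_1})>0$. Otherwise $v_1=s_1$, and $s_2$ is adjacent to the nonempty set $K$. In that case $s_1\alpha_{s_2}\in\Psi_2$ has $\chi(s_1\alpha_{s_2})=\chi(\alpha_{s_2})>0$.

The isometries $g$ and $g'$ permute $\Pi_K$, so they preserve $\chi$ and $\|\cdot\|$. By \eqref{E:return}, we have $\chi(\rho)\leq c\|\rho\|$ and $\chi(\rho')\leq c\|\rho'\|$. Now \eqref{E:rays} gives
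$$c\|\beta\|=\chi(\beta)\leq a\chi(\rho)+b\chi(\rho')\leq c\,(a\|\rho\|+b\|\rho'\|),$$
which contradicts \eqref{E:reverse}.
\end{proof}

\begin{prop}\label{P:length}
If $w$ is $2$-palindromic, then $\ell(w)\leq n^2\max(n^2\ell_0,\ \ell_{\mathrm{aff}}(w))$.
\end{prop}

\begin{proof}
Suppose that $w=pyp'$ as in \eqref{E:constituent}. Since $p$ and $p'^{-1}$ send $\Pi_{\supp(y)}$ to positive roots, for any $J\subseteq S$ we have
\begin{equation}\label{E:restrict}
pN(y)\cap V_J=p\,(N(y)\cap V_K),\qquad pN(y)\cap wV_J=p\,(N(y)\cap yV_{K'}),
\end{equation}
where $K=\{s\in\supp(y):p\alpha_s\in V_J\}$ and $K'=\{s\in\supp(y):p'^{-1}\alpha_s\in V_J\}$.

The flags \eqref{E:flags} partition $N(w)$ into the sets
$$Z_{ij}=(N(w)\cap F_i\cap F'_j)\setminus(F_{i-1}\cup F'_{j-1}),\qquad1\leq i,j\leq|\supp(w)|.$$
Fix $i$ and $j$ with $Z_{ij}\neq\emptyset$. By \eqref{E:faces}, $N(w)\cap F_i$ is the inversion set of a left component of $w$. By \eqref{E:restrict} and \eqref{E:faces}, intersecting with $F'_j$ amounts to passing to a right component of that element. Thus $N(w)\cap F_i\cap F'_j=pN(y)$ for a constituent $y$, with $w=pyp'$ as in \eqref{E:constituent}. Applying \eqref{E:restrict} with $S_{i-1}$ and with $S'_{j-1}$ gives proper subsets $K,K'\subset\supp(y)$ such that
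$$Z_{ij}=p\,\big(N(y)\setminus(V_K\cup yV_{K'})\big).$$

Because $\cone(w)$ is simplicial, $F_{i-1}$ contains all but one of the extreme rays of $F_i$. So the proper face $F_{i-1}\cap F'_j$ of $F_i\cap F'_j=p\cone(y)$ is a facet, and the same is true of $F_i\cap F'_{j-1}$. Hence $V_K$ and $yV_{K'}$ meet $\cone(y)$ in facets, and $K$ and $K'$ each omit one element of $\supp(y)$. The element $y$ is $2$-palindromic by Lemma \ref{L:h}(3), and $\ell_{\mathrm{aff}}(y)\leq\ell_{\mathrm{aff}}(w)$. Lemma \ref{L:twofacets} now bounds $|Z_{ij}|$, and we sum over $i$ and $j$.
\end{proof}

\section{Proof of Theorem \ref{T:factor}}\label{S:proof}

Take $C=\max(C_0,5)$, and let $w$ satisfy the hypotheses of the theorem. Then $w$ is $2$-palindromic, and $\ell(w)>n^4\ell_0$ by \eqref{E:l0}. Proposition \ref{P:length} provides a constituent $a$ of $w$ with affine support $A$ and $\ell(a)\geq Cn^8$. By Lemma \ref{L:h}(3), also $h(a)\geq Cn^8$. So Proposition \ref{P:affine} shows that $A$ has type $\tilde A_{M-1}$ and that $a=a_k$ is a twisted spiral. From $\ell(a)=\binom M2+k(M-1)$ and $2\leq M\leq n$ we get $k\geq M+3\geq5$. We keep the notation $I$, $I'$, $\delta$ of Section \ref{S:background}.

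Let $A^\perp$ be the set of generators outside $A$ that commute with all of $A$, and put $\hat A=A\cup A^\perp$. Start from \eqref{E:constituent}, and move the right $W_{A^\perp}$-component of $p$ and the left $W_{A^\perp}$-component of $p'$ to the middle. This gives a reduced product
\begin{equation}\label{E:xacy}
w=x\,a\,c\,y,\qquad x\in W^{\hat A},\quad c\in W_{A^\perp},\quad y\in{}^{\hat A}W.
\end{equation}

The rest of the proof has three parts. We show that a long spiral blocks cancellation between its two sides, use this to separate the supports of the factors in \eqref{E:xacy}, and then factor the Bruhat interval.

We need two facts about roots. First, every nonzero coordinate of a positive root in the basis $\Pi$ is at least $1$ \cite{Br98}. Second, if $\eta,\gamma\in\Phi^+$ and $B(\eta,\gamma)\geq1$, then one of the two \emph{dominates} the other, meaning that every inversion set containing the former contains the latter \cite{BH93}.

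\begin{lemma}\label{L:barrier}
Let $b\in W_A$ and $\gamma,\gamma'\in\Phi_A^+$ satisfy $b\gamma'=-\gamma-j\delta$ with $j\geq4$. If $u,v\in W$ are such that $u\gamma$ and $v^{-1}\gamma'$ are positive, then
$$N(u^{-1})\cap N(bv)\subseteq\Phi_{\hat A}.$$
\end{lemma}

\begin{proof}
Suppose that $\eta\in N(u^{-1})\cap N(bv)$ lies outside $\Phi_{\hat A}$. The set $N(u^{-1})$ contains $\eta$ but not $\gamma$. The inversion set of the reflection in $\gamma$ lies in $\Phi_A$, so it contains $\gamma$ but not $\eta$. Hence $B(\eta,\gamma)<1$. The root $\eta'=b^{-1}\eta$ is positive, lies outside $\Phi_A$ and belongs to $N(v)$, so in the same way $B(\eta',\gamma')<1$. Adding these inequalities gives
$$2>B(\eta,\gamma+b\gamma')=-jB(\eta,\delta).$$
Now $B(\alpha_s,\delta)$ is zero for $s\in\hat A$ and at most $-1/2$ for $s\notin\hat A$. Some $\alpha_s$ with $s\notin\hat A$ has coefficient at least $1$ in $\eta$. Thus $B(\eta,\delta)\leq-1/2$, which contradicts $j\geq4$.
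\end{proof}

Define
$$U=\supp(c),\qquad X=\supp(x)\setminus(I\cup U),\qquad Y=\supp(y)\setminus(I'\cup U).$$

\begin{lemma}\label{L:disjoint}
The sets $X$, $A$, $U$ and $Y$ are pairwise disjoint.
\end{lemma}

\begin{proof}
Their union is $\supp(w)$, and $|\supp(w)|=|\pred(w)|$. So it suffices to find $|X|$, $|A|$, $|U|$ and $|Y|$ letters in reduced words for $x$, $a$, $c$ and $y$, respectively, each of whose deletion from \eqref{E:xacy} leaves a reduced word. Put $\alpha=\alpha_{M-1}$ and $\alpha'=\alpha_{k+1}$, so that $a\alpha'=-\alpha-k\delta$ by \eqref{E:spiralroots}.

\emph{Letters of $a$.} The elements $sa$ with $s\in I$, together with $as_{k+1}$, are $M$ distinct elements $b\in\pred(a)$. Indeed, they are obtained from $a$ by reflecting in the distinct roots of $\Pi_I\cup\{\alpha+k\delta\}$. Each satisfies the hypothesis of Lemma \ref{L:barrier}, with
$$(\gamma,\gamma',j)=\begin{cases}(s\alpha,\ \alpha',\ k)&\text{if }b=sa\text{ and }s\neq s_{M-1},\\ (\delta-\alpha,\ \alpha',\ k-1)&\text{if }b=s_{M-1}a,\\ (\alpha,\ \delta-\alpha',\ k-1)&\text{if }b=as_{k+1}.\end{cases}$$
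The product $bcy$ is reduced, and $N(x^{-1})$ does not meet $\Phi_{\hat A}$. Lemma \ref{L:barrier} with $u=x$ and $v=cy$ shows that $xbcy$ is reduced.

\emph{Letters of $c$.} If $c'\in\pred(c)$, the same argument with $b=a$ and $v=c'y$ shows that $xac'y$ is reduced. There are at least $|U|$ such elements $c'$, by Lemma \ref{L:h}.

\emph{Letters of $x$.} The element $w_Ic$ is a right component of $z=xw_Ic$. By Lemma \ref{L:h}(3), the number of $x'\in\pred(x)$ for which $x'w_Ic$ is reduced is
$$|\pred(z)|-|\pred(w_Ic)|\geq|\supp(z)|-|\supp(w_Ic)|=|X|.$$
We claim that $x'acy$ is reduced for each such $x'$. The set $N(x'^{-1})$ is disjoint from $N(w_Ic)=\Phi_I^+\cup N(c)$. In particular $x'\alpha$ is positive, so Lemma \ref{L:barrier} gives
$$N(x'^{-1})\cap N(acy)\subseteq N(acy)\cap\Phi_{\hat A}=N(a)\cup N(c).$$
It remains to see that $x'$ keeps the roots of $N(a)$ positive. Each root in $\Phi_A^+$ has the form $\pm\beta+i\delta$ with $\beta\in\Phi_I^+$ and $i\geq0$. Since $a^{-1}\beta$ is negative, only the plus sign occurs in $N(a)$. The root $x'(\beta+i\delta)$ is positive for all large $i$, so $x'\delta$ has nonnegative coordinates. As $x'\beta$ is positive, so is $x'(\beta+i\delta)$ for every $i\geq0$. This proves the claim.

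\emph{Letters of $y$.} We have $a^{-1}\alpha=-\alpha'-k\delta$, and $I'$ consists of left descents of $a^{-1}$. The preceding argument therefore applies to $w^{-1}=y^{-1}a^{-1}c^{-1}x^{-1}$, with $I'$ in place of $I$.
\end{proof}

We can now factor the Bruhat interval. Put
$$\mathcal X=W_{X\cup I\cup U}\cap W^{I\cup U},\qquad\mathcal Y=W_{Y\cup I'\cup U}\cap{}^{I'\cup U}W,$$
so that $x\in\mathcal X$ and $y\in\mathcal Y$. The right descents of an element of $\mathcal X$ lie in $X$, and the left descents of an element of $\mathcal Y$ lie in $Y$. By Lemma \ref{L:disjoint}, it follows that $\mathcal X\subseteq W^{A\cup U}$ and $\mathcal Y\subseteq{}^{X\cup A\cup U}W$. Uniqueness of parabolic decompositions then shows that the multiplication map
\begin{equation}\label{E:product}
\mathcal X\times W_A\times W_U\times\mathcal Y\longrightarrow W
\end{equation}
is injective, and that all these products are reduced.

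Let $j\geq0$ with $j\equiv k\pmod M$. By \eqref{E:product}, the product $w_j=x\,a_j\,c\,y$ is reduced. This is part (1) of the theorem, with $u=x$ and $v=cy$. By the subword property,
$$[e,w_j]=[e,x]\cdot[e,a_j]\cdot[e,c]\cdot[e,y].$$
Given $x'\leq x$, $c'\leq c$ and $y'\leq y$, write $x'=x_1b_1c_1$ and $y'=c_2b_2y_1$ with
$$x_1\in\mathcal X,\quad b_1\in W_I,\quad c_1,c_2\in W_U,\quad b_2\in W_{I'},\quad y_1\in\mathcal Y.$$
Since $I$ and $I'$ consist of left and right descents of $a_j$, we have $b_1[e,a_j]b_2=[e,a_j]$. Therefore
$$x'\,[e,a_j]\,c'\,y'=x_1\,[e,a_j]\,(c_1c'c_2)\,y_1.$$
Let $\Theta$ be the set of triples $(x_1,c_1c'c_2,y_1)$ that arise in this way. It does not depend on $j$, and \eqref{E:product} gives a length-preserving bijection from $\Theta\times[e,a_j]$ to $[e,w_j]$. Hence
$$P_{w_j}(q)=P_{a_j}(q)\sum_{(x_1,c_0,y_1)\in\Theta}q^{\ell(x_1)+\ell(c_0)+\ell(y_1)}.$$
Together with \eqref{E:spiralpoly}, this proves part (2) of Theorem \ref{T:factor}.\hfill$\Box$

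\end{document}
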